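# A short proof that the integral Tate conjecture fails modulo torsion in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kameko, extending work of Pirutka and Yagita, proved that for every prime $\ell$ the integral Tate conjecture for codimension 2 cycles over finite fields fails even modulo torsion. We give a short direct proof, uniform in $\ell$ and in the characteristic $p\neq\ell$. The example is an explicit $(\mathbb P^{\ell^2-1}\times\mathbb P^{\ell-1})$-bundle over the fourth power of an ordinary elliptic curve. Its cohomology is torsion-free, and the non-algebraic class is a product of two divisor classes divided by $\ell$.

## 1. Introduction

Let $X$ be a smooth projective variety over a finite field $k$, and let $\ell\ne\operatorname{char}k$ be a prime. Consider the cycle map

$$
CH^2(X_{\bar k})\otimes\mathbb Z_\ell\longrightarrow \bigcup_U H^4_{\text{ét}}(X_{\bar k},\mathbb Z_\ell(2))^U/\text{torsion},\tag{1}
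$$

where $U$ runs over the open subgroups of $\operatorname{Gal}(\bar k/k)$.

**Theorem.** *Let $p$ and $\ell$ be distinct primes. There is a smooth projective variety $X$ of dimension $\ell^2+\ell+2$ over a finite field $k$ of characteristic $p$ such that $H^*_{\text{ét}}(X_{\bar k},\mathbb Z_\ell)$ is torsion-free and the map (1) is not surjective.*

### Previous results

Colliot-Thélène and Szamuely [CS] adapted the examples of Atiyah and Hirzebruch [AH] to obtain non-algebraic *torsion* classes over $\overline{\mathbb F}_p$. Pirutka and Yagita [PY] showed that (1) can fail to be surjective for $\ell=2,3,5$. Kameko [K1, Theorem 1.1] proved this for every $\ell$. Both proofs compute a Milnor operation on the classifying space of a reductive group.

A second proof uses Chern classes of representations. It is due to Antieau [An] for $\ell=2,3$, and was extended to all odd $\ell$ by Kameko [K2] and Tripathy [Tr]. To transfer this obstruction to a variety, Antieau uses the Atiyah–Segal completion theorem and Thomason's étale $K$-theory. In both approaches the variety is a projective approximation of a classifying space. It is built using geometric invariant theory, a Lefschetz theorem for quasi-projective varieties, and specialization from characteristic zero.

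Examples with torsion-free cohomology came later.

- Benoist [Ben], building on [PY], found such examples in codimension 2 for $\ell=2,3,5$. They have dimension $2\ell+2$, which is smaller than ours.
- De Jong and Perry [dJP, Theorem 1.10], inspired by Hotchkiss [Ho], found such examples for all $p\ne\ell$, on Severi–Brauer varieties over products of elliptic curves. Their classes have codimension $\ell^\ell-1\geq3$, so their theorem does not concern (1).

### What is new

We give a new example and a direct proof of Kameko's theorem. The proof uses no classifying spaces, cohomology operations, hyperplane sections or lifting to characteristic zero, and it has no separate case for $\ell=2$. Non-algebraicity is detected by restricting to a single fibre and reading off one coefficient. This coefficient is divisible by $\ell^2$ for algebraic classes, and equals $\ell$ for our class. As far as I know, for $\ell>5$ these are also the first codimension 2 counterexamples over finite fields with torsion-free cohomology ring.

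Several ideas are borrowed. The use of Severi–Brauer bundles over abelian varieties comes from [Ho] and [dJP]. Lemma 3 is a variant of the integrality obstruction of Kresch [Kr], as developed in those two papers. Lemma 4 is a weak form of Quillen's computation of the $K$-theory of Severi–Brauer schemes [Qu, §8], proved here with Beilinson's resolution of the diagonal [Bei]. The use of $K_0$ to study codimension 2 cycles on Severi–Brauer varieties and their products follows Karpenko [Kar] and Peyre [Pe]. The new ingredient is the choice of two bundles whose classes $b_1,b_2$ satisfy the relations (2) below. All four lemmas are proved in full.

### Conventions and standard facts

We work over $\overline{\mathbb F}_p$. Fix an isomorphism $\mathbb Z_\ell\cong\mathbb Z_\ell(1)$, let $\zeta$ be the resulting primitive $\ell$-th root of unity, and write $H^*(Y)=H^*_{\text{ét}}(Y,\mathbb Z_\ell)$.

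Let $Y$ be smooth and projective, with a model over $\mathbb F_q$ and geometric Frobenius $\mathrm{Fr}$. An integral or rational class $z$ of degree $2d$ is a *Tate class* if $\mathrm{Fr}^m z=q^{md}z$ for some $m\geq1$. Equivalently, after twisting by $d$ it is fixed by an open subgroup of the Galois group. Cycle classes are Tate classes. In particular, so are the Chern classes of elements of $K_0(Y)$.

Besides the basic formalism of étale cohomology [Mi] and of $K_0$, we use three textbook facts.

- **(A)** If $A$ is an abelian variety, then $H^*(A)$ is the exterior algebra on the free $\mathbb Z_\ell$-module $H^1(A)$.
- **(B)** (Leray–Hirsch.) Let $Y\to B$ be smooth and proper. Homogeneous classes on $Y$ that restrict to a basis of the cohomology of every fibre form a basis of $H^*(Y)$ over $H^*(B)$. The same holds with $\mathbb Q_\ell$-coefficients.
- **(C)** If $Z$ is a codimension 2 subvariety of a smooth projective variety, its rational cycle class is $\mathrm{ch}_2(\mathcal O_Z)$ [Fu, Example 15.2.16].

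## 2. The example

### The base

Let $E$ be an ordinary elliptic curve over a finite field $\mathbb F_q$ of characteristic $p$. Let $\alpha$ and $q/\alpha$ be the eigenvalues of $\mathrm{Fr}$ on $H^1(E)$. Their sum is an integer prime to $p$, so at a place above $p$ exactly one of them is a unit. Hence their ratio $\alpha^2/q$ is not a root of unity.

Put $A=E^4$. Let $R$ be the ring of integers of $\mathbb Q_\ell(\alpha)$, and let $\Lambda$ be the exterior algebra over $R$ on generators $e_1,\dots,e_4$ of degree one.

**Lemma 1.** *There are classes $x_1,\dots,x_4\in H^1(A)$ and a homomorphism of graded $\mathbb Z_\ell$-algebras $\phi:H^*(A)\to\Lambda$ such that $\phi(x_i)=e_i$ and $\phi\otimes\mathbb Q$ kills every Tate class of positive degree.*

*Proof.* Choose a nonzero $\mathbb Z_\ell$-linear map $\lambda:H^1(E)\to\mathbb Q_\ell(\alpha)$ with $\lambda\circ\mathrm{Fr}=\alpha\lambda$. Choose $x\in H^1(E)$ for which $\lambda(x)$ has least valuation, and rescale $\lambda$ so that $\lambda(x)=1$. Then $\lambda$ takes values in $R$.

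Let $x_i$ be the pullback of $x$ by the $i$-th projection. By (A), the map $\lambda^{\oplus4}:H^1(A)\to R^4$ extends to an algebra homomorphism $\phi$. In degree $2d$ we have $\phi\circ\mathrm{Fr}=\alpha^{2d}\phi$. So a Tate class $z$ of degree $2d>0$ satisfies $\alpha^{2dm}\phi(z)=q^{dm}\phi(z)$ for some $m\ge1$, which forces $\phi(z)=0$. ∎

Define
$$b_1=x_1x_2+x_3x_4,\qquad b_2=x_1x_3 .$$
Then
$$
b_1b_2=0,\qquad b_2^2=0,\qquad b_1^2=2\,x_1x_2x_3x_4. \tag{2}
$$

### The bundle

Let $G=(\mathbb Z/\ell)^4$, and let $A'\to A$ be the étale $G$-torsor with class $(x_1,\dots,x_4)\bmod\ell$.

Let $S\in GL_\ell(\overline{\mathbb F}_p)$ be the cyclic shift matrix and let $T=\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$, so that $S^\ell=T^\ell=1$ and $TS=\zeta ST$. For $g\in G$ put
$$
\rho_1(g)=S^{g_2}T^{g_1}\otimes S^{g_4}T^{g_3}\in GL_{\ell^2},\qquad \rho_2(g)=S^{g_3}T^{g_1}\in GL_\ell .
$$
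For $s=1,2$ we have
$$
\rho_s(g)\rho_s(g')=\zeta^{\beta_s(g,g')}\rho_s(g+g'),\tag{3}
$$
where $\beta_1(g,g')=g_1g_2'+g_3g_4'$ and $\beta_2(g,g')=g_1g_3'$. Thus $G$ acts on $F=\mathbb P^{\ell^2-1}\times\mathbb P^{\ell-1}$. Define
$$X=(A'\times F)/G .$$

The diagonal action of $G$ is free, so $X$ is a smooth projective variety of dimension $\ell^2+\ell+2$. It is an étale locally trivial bundle over $A$ with fibre $F$. We identify $F$ with one fixed fibre, and we use the same symbol for a class on $A$ and its pullback to $X$.

**Lemma 2.** *For $s=1,2$ there are a divisor class $D_s\in H^2(X)$ and a class $h_s\in H^2(X)$ such that*
$$D_s=\ell h_s+b_s,$$
*and $h_s$ restricts on every fibre to the hyperplane class of the $s$-th factor, up to sign.*

*Proof.* The matrices $\rho_s(g)$ act on the tautological bundle $\mathcal O(-1)$ of the $s$-th factor of $F$. By (3), they define a genuine action of $G$ on $\mathcal O(-\ell)$. So $\mathcal O(-\ell)$ descends from $A'\times F$ to a line bundle $L$ on $X$. We compute $c_1(L)$ modulo $\ell$.

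Choose an étale cover $\{U_\mu\}$ of $X$ with lifts $\sigma_\mu:U_\mu\to A'\times F$. After refining the cover, choose a vector $v_\mu$ of homogeneous coordinates for the $s$-th projective component of $\sigma_\mu$. On overlaps,
$$\sigma_\mu=g_{\mu\nu}\,\sigma_\nu,\qquad v_\mu=f_{\mu\nu}\,\rho_s(g_{\mu\nu})\,v_\nu ,$$
where the $f_{\mu\nu}$ are units and the cocycle $(g_{\mu\nu})$ represents $(x_1,\dots,x_4)\bmod \ell$. The sections $v_\mu^{\otimes\ell}$ trivialize $L$, with transition functions $f_{\mu\nu}^{\ell}$. On triple overlaps, (3) gives
$$f_{\mu\kappa}\,f_{\mu\nu}^{-1}f_{\nu\kappa}^{-1}=\zeta^{\beta_s(g_{\mu\nu},\,g_{\nu\kappa})}.$$

Up to sign, the left side represents the image of $L$ under the Kummer boundary map, which is $c_1(L)\bmod\ell$. The right side represents $b_s\bmod\ell$, by the Čech formula for cup products. So one of the two classes $\pm c_1(L)$ has the form $\ell h_s+b_s$. Call it $D_s$. On a fibre, $b_s$ vanishes and $L$ is $\mathcal O(-\ell)$, which gives the last assertion. ∎

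Put $t_s=h_s|_F$, so that $H^*(F)=\mathbb Z_\ell[t_1,t_2]/(t_1^{\ell^2},t_2^{\ell})$. By (B), the monomials
$$h_1^ih_2^j\qquad(0\le i<\ell^2,\ \ 0\le j<\ell)\tag{4}$$
form a basis of $H^*(X)$ over $H^*(A)$. In particular, **$H^*(X)$ is torsion-free.**

### The class

Put
$$u=\ell h_1h_2+b_1h_2+b_2h_1\in H^4(X).$$
Since $b_1b_2=0$, we have $\ell u=D_1D_2$. Hence **$u$ is a Tate class.**

For $z\in H^4(X,\mathbb Q_\ell)$, let $\delta(z)$ be the coefficient of $t_1t_2$ in $z|_F$. Then
$$\delta(u)=\ell .\tag{5}$$
It remains to show that $\ell^2$ divides $\delta(z)$ whenever $z$ is algebraic.

## 3. Restriction to the fibre

**Lemma 3.**

1. *If $z\in H^2(X)$ is a Tate class, then $z|_F$ is divisible by $\ell$.*
2. *If $z\in H^4(X)$ is a Tate class and $m$ is the coefficient of $t_1^2$ in $z|_F$, then $\ell^2\mid 2m$.*

*Proof.* Let $z\in H^{2d}(X)$ be a Tate class. By (B), the classes $(D_1/\ell)^i(D_2/\ell)^j$, with $i,j$ as in (4), form a basis of $H^*(X,\mathbb Q_\ell)$ over $H^*(A,\mathbb Q_\ell)$. So there is a unique expression
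$$
z=\sum_{i,j}a_{ij}\Bigl(h_1+\frac{b_1}{\ell}\Bigr)^i\Bigl(h_2+\frac{b_2}{\ell}\Bigr)^j,\qquad a_{ij}\in H^{2(d-i-j)}(A,\mathbb Q_\ell).
$$
Both $z$ and the basis elements are Tate classes, so by uniqueness each $a_{ij}$ is a Tate class. For $i+j=d$, the scalar $a_{ij}$ is the coefficient of $t_1^it_2^j$ in $z|_F$.

Now expand $z$ in the integral basis (4). The coefficient of $1$ is $\sum a_{ij}b_1^ib_2^j/\ell^{i+j}$, and it lies in $H^*(A)$ because $z$ is integral. Apply $\phi$. By Lemma 1 the terms with $i+j<d$ vanish, so
$$\ell^{-d}\sum_{i+j=d}a_{ij}\,\phi(b_1^ib_2^j)\in\Lambda .$$

For $d=1$ this element is $\ell^{-1}\bigl(a_{10}(e_1e_2+e_3e_4)+a_{01}e_1e_3\bigr)$. For $d=2$ it is $2\ell^{-2}a_{20}\,e_1e_2e_3e_4$, by (2). Both claims follow, since $R\cap\mathbb Q_\ell=\mathbb Z_\ell$. ∎

**Lemma 4.** *The group $K_0(X)$ is generated by classes $\xi$ such that $\xi|_F=r[M]$ for some integer $r$ and some line bundle $M$ on $F$.*

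*Proof.* Let $Q$ be the universal quotient bundle, of rank $n$, on $\mathbb P^n$. The diagonal of $\mathbb P^n\times\mathbb P^n$ is the zero scheme of the canonical section of $\mathcal O(1)\boxtimes Q$. Scalar matrices act trivially on this bundle. So the Koszul resolution of the diagonal, whose terms are $\mathcal O(-i)\boxtimes\bigwedge^iQ^\vee$, is $PGL_{n+1}$-equivariant.

Tensor together these resolutions for the two factors of $F$, and descend to $X\times_AX=(A'\times F\times F)/G$. For the diagonal $\Delta\subset X\times_AX$ we obtain
$$[\mathcal O_\Delta]=\sum_{i,j}(-1)^{i+j}[W_{ij}].$$
Here $W_{ij}$ is a vector bundle whose restriction to $F\times F$ is $\mathcal O(-i,-j)\boxtimes N_{ij}$, for some vector bundle $N_{ij}$ on $F$.

Let $p_1,p_2:X\times_AX\to X$ be the projections. For every $\eta\in K_0(X)$,
$$
\eta=p_{1*}\bigl([\mathcal O_\Delta]\cdot p_2^*\eta\bigr)=\sum_{i,j}(-1)^{i+j}\xi_{ij},\qquad\text{where }\ \xi_{ij}=p_{1*}\bigl([W_{ij}]\cdot p_2^*\eta\bigr).
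$$
Since $p_1$ is flat and proper, the $K$-theoretic pushforward $p_{1*}$ commutes with restriction to $F$. As $p_1^{-1}(F)=F\times F$, we get
$$\xi_{ij}|_F=\chi\bigl(F,[N_{ij}]\cdot\eta|_F\bigr)\,[\mathcal O(-i,-j)].\qquad ∎$$

## 4. Proof of the theorem

Let $\xi$ be a generator as in Lemma 4, with $\xi|_F=r[M]$. Write $c_1(M)=it_1+jt_2$ with $i,j\in\mathbb Z$. Then
$$
c_1(\xi)|_F=r(it_1+jt_2),\qquad c_2(\xi)|_F=\frac{r(r-1)}2(it_1+jt_2)^2,\qquad \mathrm{ch}_2(\xi)|_F=\frac r2(it_1+jt_2)^2 .
$$
In particular, $\delta(\mathrm{ch}_2(\xi))=rij$. Applying Lemma 3 to the integral Tate classes $c_1(\xi)$ and $c_2(\xi)$ gives
$$\ell\mid ri,\qquad \ell\mid rj,\qquad \ell^2\mid r(r-1)i^2 .$$

It follows that $\ell^2\mid rij$:

- If $\ell\mid i$, this holds because $\ell\mid rj$.
- If $\ell\nmid i$, then $\ell\mid r$. So $(r-1)i^2$ is prime to $\ell$, and therefore $\ell^2\mid r$.

Since $\delta\circ\mathrm{ch}_2$ is additive, Lemma 4 shows that it maps all of $K_0(X)$ into $\ell^2\mathbb Z$. By (C), $\delta$ maps the image of $CH^2(X)\otimes\mathbb Z_\ell$ into $\ell^2\mathbb Z_\ell$. By (5), the class $u$ is not in that image.

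Finally, choose a finite field $k$ over which $X$ and the two line bundles of Lemma 2 are defined. The group $H^4_{\text{ét}}(X_{\bar k},\mathbb Z_\ell(2))$ is torsion-free and $\ell u=D_1D_2$ is Galois-invariant, so $u$ is Galois-invariant. Thus $u$ lies in the target of (1) but not in its image. ∎

**Remark.** At the cost of increasing the dimension, one can take the ground field to be $\mathbb F_p$. The Weil restriction of $X$ from $k$ to $\mathbb F_p$ is geometrically a product $X_{\bar k}\times Y$, where $Y$ is a product of conjugates of $X_{\bar k}$. Its cohomology is torsion-free by the Künneth formula. The pullback of $u$ to this product is a Tate class. It is not algebraic, because it restricts to $u$ on $X_{\bar k}\times\{y\}$.

## References

[AH] M. F. Atiyah and F. Hirzebruch, *Analytic cycles on complex manifolds*, Topology 1 (1962), 25–45.

[An] B. Antieau, *On the integral Tate conjecture for finite fields and representation theory*, Algebr. Geom. 3 (2016), 138–149.

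[Bei] A. A. Beilinson, *Coherent sheaves on $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978), 214–216.

[Ben] O. Benoist, *Steenrod operations and algebraic classes*, Tunisian J. Math. 7 (2025), 53–89.

[CS] J.-L. Colliot-Thélène and T. Szamuely, *Autour de la conjecture de Tate à coefficients $\mathbb Z_\ell$ pour les variétés sur les corps finis*, in The Geometry of Algebraic Cycles, Clay Math. Proc. 9 (2010), 83–98.

[dJP] A. J. de Jong and A. Perry, *The period-index problem and Hodge theory*, arXiv:2212.12971.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Ho] J. Hotchkiss, *Hodge theory of twisted derived categories and the period-index problem*, arXiv:2212.10638.

[K1] M. Kameko, *On the integral Tate conjecture for finite fields*, arXiv:1408.2636.

[K2] M. Kameko, *Representation theory and the cycle map of a classifying space*, arXiv:1601.06199.

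[Kar] N. A. Karpenko, *Codimension 2 cycles on Severi–Brauer varieties*, K-Theory 13 (1998), 305–330.

[Kr] A. Kresch, *Hodge-theoretic obstruction to the existence of quaternion algebras*, Bull. London Math. Soc. 35 (2003), 109–116.

[Mi] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.

[Pe] E. Peyre, *Products of Severi–Brauer varieties and Galois cohomology*, Proc. Sympos. Pure Math. 58, Part 2 (1995), 369–401.

[PY] A. Pirutka and N. Yagita, *Note on the counterexamples for the integral Tate conjecture over finite fields*, Doc. Math., Extra Volume Merkurjev (2015), 501–511.

[Qu] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341 (1973), 85–147.

[Tr] A. Tripathy, *Further counterexamples to the integral Hodge conjecture*, arXiv:1601.06170.
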